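\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Fact}[theo]{Fact}
\newtheorem{Ass}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\En}{\mathcal E}
\newcommand{\Pq}{\mathbb P^{\mathcal E}}
\newcommand{\Eq}{\mathbb E^{\mathcal E}}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\BS}{\mathsf B}

\title{Bolthausen--Sznitman genealogy in critical generations\\ of a slow random walk in random environment on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

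\begin{document}
\maketitle

\begin{abstract}
We sample finitely many vertices uniformly in one generation of the tree visited during $p$ excursions by a randomly biased walk on a Galton--Watson tree. We work in the slow null-recurrent regime, where the visited tree has height of order $(\log p)^3$. We prove that the quenched genealogy of the sample converges to the Bolthausen--Sznitman coalescent, run with an explicit clock. The lineages which reach the neighbourhood of the root follow the critical Mandelbrot cascade. The results cover every generation of order at least $(\log p)^2$, including generations that the walk has to be conditioned to reach.
\end{abstract}

\section{Introduction}

\subsection{Randomly biased random walk on a Galton--Watson tree}

Under a probability $\Pb$, let $\En=(\T,(V(x);x\in\T))$ be a real branching random walk, called the environment. The tree $\T$ is a Galton--Watson tree with root $e$ and offspring variable $N$, $\Eb[N]>1$, and $V(e)=0$. We write $\Pb^*$ for $\Pb$ conditioned on non-extinction and $\mathcal F_m$ for the $\sigma$-field of the first $m$ generations. A vertex $x$ has generation $|x|$, parent $x^*$, and ancestor $x_i$ in generation $i$. The most recent common ancestor of $x$ and $y$ is $x\wedge y$. An extra vertex $e^*$ serves as the parent of $e$.

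Give the edge $(x^*,x)$ the conductance $e^{-V(x)}$. Under the quenched probability $\Pq$, the walk $(X_j)_{j\ge0}$ starts at $e$ and chooses each step proportionally to the conductances. The annealed probabilities are $\P=\Eb[\Pq(\cdot)]$ and $\P^*=\Eb^*[\Pq(\cdot)]$. The behaviour of this walk, introduced by R.~Lyons and R.~Pemantle \cite{LP}, is governed by
\[
\psi(t):=\log\Eb\Big[\sum_{|x|=1}e^{-tV(x)}\Big].
\]
There are two kinds of null-recurrent walks. When $\psi(1)=0$ and $\psi'(1)<0$, the walk is diffusive or sub-diffusive, and its trace rescales to a Brownian or stable forest \cite{AdR,dR}. We study the other kind, the slow regime, under the hypotheses of \cite{HS16}.

\begin{Ass}\label{ass}
We have $\psi(1)=\psi'(1)=0$, and $\psi(-\delta)$, $\psi(1+\delta)$ and $\Eb[N^{1+\delta}]$ are finite for some $\delta\in(0,1]$.
\end{Ass}

Assumption \ref{ass} is in force throughout. No non-lattice condition is needed. Set
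\[
\sigma^2:=\psi''(1),\qquad \omega:=\frac{\pi^2\sigma^2}{8},\qquad h(x):=\frac{(\log x)^3}{3\omega}.
\]
Y.~Hu and Z.~Shi \cite{HS07} found that $\max_{j\le n}|X_j|$ is of order $(\log n)^3$, and with G.~Faraud \cite{FHS} they proved that it is $\P^*$-almost surely equivalent to $h(n)$. In contrast, $|X_n|$ is only of order $(\log n)^2$ \cite{HS16}.

Let $W_m:=\sum_{|x|=m}e^{-V(x)}$ and $D_m:=\sum_{|x|=m}V(x)e^{-V(x)}$.

\begin{Fact}[see \cite{BK} and Section 2 of \cite{HS16}]\label{fact:mart}
$\Pb$-almost surely, $W_m\to0$ and $D_m\to D_\infty\in[0,\infty)$, and $\{D_\infty>0\}$ is the event of non-extinction.
\end{Fact}

Let $D^{(u)}_\infty$ be the same limit for the subtree rooted at $u$, with potential $V(\cdot)-V(u)$. Under $\Pb^*$, the weights
\[
\mu(u):=e^{-V(u)}D^{(u)}_\infty/D_\infty
\]
form a probability on each generation. This is the normalized critical Mandelbrot cascade.

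\subsection{The range of the random walk}

Let $\tau^p$ be the time of the $p$-th crossing from $e^*$ to $e$. The range $\cR^{(p)}$ is the set of vertices of $\T$ visited up to $\tau^p$. Its generation $k$ is denoted by $\cR^{(p)}_k$ and has cardinal $R^{(p)}_k$. Its height is equivalent to $h(p)$, so following \cite{K3} we call the generations of order $(\log p)^3$ critical. P.~Andreoletti and X.~Chen \cite{AC} showed that most vertices of $\cR^{(p)}$ lie much lower, in generations of order $(\log p)^2$, and computed the size of these generations.

\subsection{A genealogy problem for critical generations}

Fix $r\ge2$. Conditionally on $R^{(p)}_k>0$, let $\cX^{(1)},\dots,\cX^{(r)}$ be independent uniform elements of $\cR^{(p)}_k$. This conditioning is understood whenever we speak of the quenched law of the sample. For $j\le k$, let $\Pi_j$ be the partition of $\{1,\dots,r\}$ in which $l$ and $l'$ are in the same block when $|\cX^{(l)}\wedge\cX^{(l')}|\ge j$.

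For the diffusive walk, A.~Kagan described this genealogy in small generations \cite{K1} and, for $r=2$, in critical generations \cite{K3}. In the slow regime the limit belongs to another universality class. Let $(\BS_t)_{t\ge0}$ be the Bolthausen--Sznitman coalescent on $\{1,\dots,r\}$ \cite{BS,Pit}. It is the Markov process, started from the partition into singletons, which goes in time $\log(1/\alpha)$ from $\cP$ to a coarser partition $\cP'$ with probability
\begin{equation}\label{BS}
\frac{(|\cP'|-1)!}{\alpha\,(|\cP|-1)!}\prod_{B\in\cP'}w_\alpha(n_B),\qquad w_\alpha(j):=\alpha\prod_{i=1}^{j-1}(i-\alpha).
\end{equation}
Here $n_B$ is the number of blocks of $\cP$ contained in $B$. Any number of blocks can merge at once.

In both theorems, $p=p_n$ and $k=k_n$ are deterministic sequences and $n\to\infty$.

\begin{theo}[Vertices picked in generation $b\,h(p)$, $b<1$]\label{th1}
Assume that $p\to\infty$, $k/h(p)\to b\in[0,1)$ and $\liminf k/(\log p)^2>0$. For $a\in[0,b]$, set
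\[
t(a):=\frac23\log\frac{1-a}{1-b}.
\]
Fix $m\ge1$ and a finite, possibly empty, family $(a_i)$ in $(0,b)$. In $\Pb^*$-probability, $\Pq(R^{(p)}_k>0)\to1$ and the quenched law of
\[
\Big(\big(\Pi_{\lfloor a_ih(p)\rfloor}\big)_i,\ \big(\cX^{(l)}_m\big)_{l\le r}\Big)
\quad\text{converges to that of}\quad
\Big(\big(\BS_{t(a_i)}\big)_i,\ (u^{(l)})_{l\le r}\Big).
\]
Here $\BS$ is independent of $\En$. Given $\BS$ and $\En$, the blocks of $\BS_{t(0)}$ choose independent vertices of generation $m$ with law $\mu$, and $u^{(l)}$ is the choice of the block containing $l$.
\end{theo}

For two vertices and $0<a<b$, this gives, in $\Pb^*$-probability,
\begin{align}
\Pq\big(|\cX^{(1)}\wedge\cX^{(2)}|\ge a\,h(p)\big)&\longrightarrow1-\Big(\frac{1-b}{1-a}\Big)^{2/3},\label{recent}\\
\Pq\big(|\cX^{(1)}\wedge\cX^{(2)}|<m\big)&\longrightarrow(1-b)^{2/3}\Big(1-\sum_{|u|=m}\mu(u)^2\Big).\label{remote}
\end{align}
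No coalescence takes place at intermediate scales, because the cascade has no atom:
\begin{equation}\label{noatom}
\sum_{|u|=m}\mu(u)^2\underset{m\to\infty}{\longrightarrow}0\qquad\Pb^*\text{-almost surely}.
\end{equation}
So the dichotomy between recent and remote past found in \cite{K3} persists. However, the limit \eqref{recent} depends neither on the realization of the environment nor on its law, whereas the diffusive limit involves the additive martingale.

\begin{remark}[The most visited generations]
In the remark on the slow regime in \cite{K1}, it was predicted that two vertices picked in a generation of order $(\log p)^2$ coalesce in a generation of order $(\log p)^2$. Formula \eqref{remote} with $b=0$, together with \eqref{noatom}, disproves this: the generation of their most recent common ancestor is tight.
\end{remark}

\begin{remark}[Deterministic times]\label{rem:det}
Theorem \ref{th1} also holds for a sample from generation $k$ of $\{X_0,\dots,X_n\}$, with $n$ in place of $p$.
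\end{remark}

\subsection{Genealogy in the last generations and in a single excursion}

When $b\ge1$, generation $k$ may be empty with high probability, and the time scale of the genealogy may be random. The size of the generation always gives the right scale.

\begin{theo}[Vertices picked in generation $h(p)$ or beyond]\label{th2}
Assume that $k\to\infty$, $p\ge1$ and $\limsup h(p)/k\le1$. Write $R=R^{(p)}_k$. The following holds under $\Pq(\cdot\,|R>0)$, in $\Pb^*$-probability. We have $R\to\infty$, $h(R)/k\to0$ and, in the sense of finite-dimensional distributions,
\[
\big(\Pi_{k-\lfloor xh(R)\rfloor};\ x>0\big)\longrightarrow\big(\BS_{\frac23\log(1+x)};\ x>0\big).
\]
If $p=1$, then jointly $h(R)/k^{2/3}\to(9/\omega)^{1/3}\xi$, where $\xi$ is exponential with mean $1$ and independent of $\BS$.
\end{theo}

Thus, in one excursion conditioned to reach generation $k$, the sample coalesces in the last $O(k^{2/3})$ generations. For the diffusive walk this takes order $k$ generations \cite{K3}. Up to extraction of subsequences, the two theorems cover all $(p,k)$ with $k\to\infty$ and $(\log p)^2=O(k)$. We do not treat smaller generations.

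The closest earlier results concern branching Brownian motion with absorption. Following the predictions of \cite{BDMM}, J.~Berestycki, N.~Berestycki and J.~Schweinsberg \cite{BBS} obtained the Bolthausen--Sznitman coalescent at near-critical drift. At critical drift, P.~Maillard and J.~Schweinsberg \cite{MS} proved convergence to Neveu's branching process, whose genealogy is that coalescent \cite{BLG}. The clock $\frac23\log$ and an analogue of $\xi$ appear in their work. These proofs analyse the rare particles which produce large families.

We proceed differently. Mark each vertex of generation $k$ with a small probability $q$. The probability that an excursion hits a mark solves the usual conductance recursion. When its mean is $e^{-L}$, this mean decays at rate $\omega/L^2$. Multiplying $q$ by $s$ therefore amounts to a shift in time of $\omega^{-1}L^2\log(1/s)$ steps. The recursion is autonomous and obeys a comparison principle, so \emph{this shift is conserved}. Later, when the mean is $e^{-L'}$, the same shift amounts to a factor $s^\alpha$, with $\alpha=(L/L')^2$. This exponent is the parameter $\alpha$ in \eqref{BS}. In this way we only need first-order estimates on the time scale $L^2$.

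Sections \ref{s:prel}--\ref{s:L3} study the recursion, and Section \ref{s:marks} passes from marks to samples. The theorems are proved in Sections \ref{s:th1} and \ref{s:th2}. Section \ref{s:last} deals with \eqref{noatom} and Remark \ref{rem:det}.

\section{Proofs of the results}

The index $n$ is omitted, and we pass to subsequences freely when proving a convergence. The letters $K$ and $c$ denote positive finite constants which do not depend on $n$.

\subsection{Preliminary results}\label{s:prel}

The many-to-one formula
\[
\Eb\Big[\sum_{|x|=m}e^{-V(x)}f(V(x_1),\dots,V(x_m))\Big]=\Eb[f(S_1,\dots,S_m)]
\]
defines a centered random walk $S$ with $S_0=0$, variance $\sigma^2$ and $\Eb[e^{\delta|S_1|}]<\infty$. We have $\sum_{|x|=1}e^{-\theta V(x)}\le N^{1-\theta/(1+\delta)}(\sum_{|x|=1}e^{-(1+\delta)V(x)})^{\theta/(1+\delta)}$ for $0<\theta\le1$. By H\"older's inequality, we can thus fix $\gamma\in(0,\delta/10]$ such that
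\begin{equation}\label{mom}
\sup_{1-2\gamma\le\theta\le1}\Eb\Big[\Big(\sum_{|x|=1}e^{-\theta V(x)}\Big)^{1+3\gamma}\Big]<\infty .
\end{equation}

\begin{Fact}[\cite{Koz} and Appendix B of \cite{Aid}]\label{fact:rw}
For all $v\ge0$ and $m\ge1$,
\[
\Pb\Big(\min_{i\le m}S_i\ge-v\Big)\le\frac{K(1+v)}{\sqrt m},\qquad
\Eb\Big[\sum_{i\ge0}e^{-\gamma(v+S_i)}\un_{\{\min_{j\le i}S_j\ge-v\}}\Big]\le K.
\]
\end{Fact}

\paragraph{The recursion.}
Let $\beta_0$ be a random variable in $[0,1]$. Give the vertices $x$ of generation $m$ i.i.d.\ copies $\beta(x)$ of $\beta_0$, independent of $\mathcal F_m$. The copy $\beta(x)$ may depend on the environment above $x$. For $|x|<m$, put
\begin{equation}\label{rec}
\beta(x):=\frac{C(x)}{1+C(x)},\qquad C(x):=\sum_{y:\,y^*=x}e^{-(V(y)-V(x))}\beta(y),
\end{equation}
and let $\beta_m:=\beta(e)$. We call $(\beta_m)$ the \emph{flow} started from $\beta_0$. One step reads $\beta_{m+1}=C/(1+C)$, where $C=\sum_{|x|=1}c_x$, $c_x=e^{-V(x)}\beta(x)$, and the $\beta(x)$ are i.i.d.\ copies of $\beta_m$. Since $\Eb[C]=\Eb[\beta_m]$, the mean $M_m:=\Eb[\beta_m]$ is non-increasing.

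An \emph{excursion at $x$} is the walk started at $x$ and stopped at $x^*$. It is finite by recurrence, and $\cR^{(p)}$ is the trace of $p$ independent excursions at $e$. Let $N^{(p)}_x$ be the number of excursions at $x$ that they contain. It is a sum of $p$ i.i.d.\ variables of quenched mean $e^{-V(x)}$. The quenched law of $(N^{(p)}_x)_{|x|\le j}$ depends only on $\mathcal F_j$, and given these numbers the excursions at the vertices of generation $j$ are independent. This is the branching property used in \cite{AdR}.

Suppose that each excursion at a vertex $x$ of generation $m$ is a success with probability $\beta(x)$. By the Markov property, $\beta_m$ is then the probability that an excursion at $e$ contains a success. In particular, give the vertices of generation $k$ i.i.d.\ uniform labels in $[0,1]$, and call \emph{$q$-marked} those with label at most $q$. If $(\beta^q_m)$ is the flow started from a Bernoulli variable of parameter $q$, then
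\begin{equation}\label{gf}
\Eq\big[(1-q)^{R^{(p)}_k}\big]=\Eb\big[(1-\beta^q_k)^p\,\big|\,\En\big].
\end{equation}

We write $Y_m:=\log(1/\beta_m)$ and $\|\beta\|:=\Eb[\beta^{1-\gamma}]^{1/(1-\gamma)}$. Expressions such as $\beta f(\log(1/\beta))$ are $0$ when $\beta=0$.

\begin{lemm}\label{l:apriori}
For every flow and $m\ge1$,
\begin{equation}\label{apriori}
\|\beta_m\|\le\frac{KM_0}{\sqrt m},\qquad M_m\le\Eb\Big[\beta_0\min\Big(1,\frac{K(1+Y_0)}{\sqrt m}\Big)\Big].
\end{equation}
In the step from $m\ge0$ to $m+1$, for $1-2\gamma\le\theta\le1-\gamma$ and $0<\theta'\le2\gamma$,
\begin{equation}\label{inter}
\Eb\Big[\sum_{|x|=1}c_x^{\theta}(C-c_x)^{\theta'}\Big]\le K\|\beta_m\|^{\theta+\theta'}.
\end{equation}
\end{lemm}

\begin{proof}
The maximal inequality for $(W_m)$ gives $\Pb(\inf_xV(x)<-v)\le e^{-v}$. Taking $v=\log z$ and using Fact \ref{fact:rw}, we get $\Pb(\sqrt mW_m>z)\le K(1+\log z)/z$ for $z\ge1$. So $\|W_m\|\le K/\sqrt m$. As $\Eb[\beta_m|\mathcal F_m]\le M_0W_m$, Jensen's inequality gives the first bound.

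The map $z\mapsto z/(1+z)$ is increasing and subadditive. So $\beta_m$ is at most the sum over $|x|=m$ of the values obtained by setting all boundary values but $\beta(x)$ to zero:
\begin{equation}\label{single}
\beta_m\le\sum_{|x|=m}\Big(\sum_{i<m}e^{V(x_i)}+\frac{e^{V(x)}}{\beta(x)}\Big)^{-1}.
\end{equation}
By the many-to-one formula and time reversal, the right side has mean $\Eb[\beta_0/(1+\beta_0\sum_{i=1}^me^{-S_i})]$, with $S$ independent of $\beta_0$. The second bound follows from Fact \ref{fact:rw}, since for $y\ge0$
\[
\Eb\Big[\Big(1+e^{-y}\sum_{i=1}^me^{-S_i}\Big)^{-1}\Big]\le\int_0^\infty e^{-v}\,\Pb\Big(\min_{i\le m}S_i\ge-y-v\Big)dv.
\]
Finally, given $\mathcal F_1$, the variables $c_x$ and $C-c_x$ are independent, and $(C-c_x)^\theta\le\sum_yc_y^\theta$. By Jensen's inequality, the left side of \eqref{inter} is at most $\|\beta_m\|^{\theta+\theta'}\Eb[(\sum_xe^{-\theta V(x)})^{1+\theta'/\theta}]$. We conclude with \eqref{mom}.
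\end{proof}

\subsection{The recursion on the time scale $L^2$}

To a random variable $\beta$ in $[0,1]$ with mean in $(0,1)$ we attach
\[
M:=\Eb[\beta],\quad L:=\log\frac1M,\quad Y:=\log\frac1\beta,\quad \hat Y:=\min\Big(\frac YL,1\Big),\quad\Theta:=\Eb\Big[\beta\sin\frac{\pi\hat Y}2\Big].
\]
Subscripts and primes on $\beta$ carry over to these quantities. Since $\beta(Y-L)^+\le M$,
\begin{equation}\label{theta}
\Eb[\beta Y]\le L\Theta+M.
\end{equation}
We say that $\beta$ is \emph{spread} if $\Theta\ge ML^{-4/5}$. A sequence of such variables is \emph{admissible} if $M\to0$ and $\beta$ is spread for large $n$.

In the next two lemmas, $\beta_0$ is admissible and $M,L,\Theta$ refer to $\beta_0$. Along a subsequence, $\Theta^{-1}\Eb[\beta_0\sin(j\pi\hat Y_0/2)]\to\mathfrak a_j$ for every odd $j\ge1$, where $\mathfrak a_1=1$ and $|\mathfrak a_j|\le j$. Set
\[
\rho_t(x):=2\sum_{j\text{ odd}}\mathfrak a_je^{-j^2\omega t}\sin\frac{j\pi x}2 .
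\]
Uniformly in $t\ge1$, $x$ and $(\mathfrak a_j)$,
\begin{equation}\label{gap}
\rho_t(x)=2e^{-\omega t}\Big(\sin\frac{\pi x}2+O(e^{-8\omega t})\Big).
\end{equation}
As in \cite{BBS}, we use sines as test functions. Here the endpoint $x=1$ is reflecting.

\begin{lemm}\label{l:heat}
Define a measure on $[0,1]$ by $\nu_m(f):=\Theta^{-1}\Eb[\beta_mf(\min(Y_m/L,1))]$. If $m/L^2\to t\in(0,\infty)$, then $\nu_m\to\rho_t(x)dx$ weakly. Moreover, $\rho_t>0$ on $(0,1]$.
\end{lemm}

\begin{proof}
\textbf{Step 1: Fourier modes.} Fix $j$ odd and let $g(y):=\sin(j\pi y/(2L))$ on $\mathbb R$. Then $|g'(y)|\le K|y-L|/L^2$, and $\Eb[g(y+S_1)]=e^{-j^2\omega/L^2}g(y)+O(L^{-3})$ uniformly in $y$. Let $G_i:=\Eb[\beta_ig(Y_i)]$. By the many-to-one formula,
\[
G_{i+1}=e^{-j^2\omega/L^2}G_i+O(ML^{-3})+I_i+J_i,
\]
where, with the notation of the step from $i$ to $i+1$,
\[
I_i:=\Eb\big[\beta_{i+1}g(Y_{i+1})-Cg(-\log C)\big],\qquad
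J_i:=\Eb\Big[\sum_{|x|=1}c_x\big(g(-\log C)-g(-\log c_x)\big)\Big].
\]
Write $u=c_x/M$ and $v=(C-c_x)/M$. The absolute value of the summand in $J_i$ is at most
\[
\frac{KM}{L^2}\,u\int_u^{u+v}(z^{\gamma}+z^{-\gamma})\frac{dz}z\le\frac{KM}{L^2}\big(u^{1-\gamma}v^{2\gamma}+u^{1-2\gamma}v^{\gamma}\big).
\]
Lemma \ref{l:apriori} then gives $|J_i|\le KML^{-2}(i+1)^{-(1-\gamma)/2}$, so $\sum_{i<m}|J_i|\le KML^{\gamma-1}$.

Next, $\beta_{i+1}\log(1+C)\le\beta_{i+1}C=C-\beta_{i+1}$. Hence
\[
|I_i|\le\Eb\big[(C-\beta_{i+1})\big(K/L+|g(-\log C)|\big)\big].
\]
The event $|\log C|\le L^\gamma$ contributes at most $KL^{\gamma-1}(M_i-M_{i+1})$. Its complement contributes at most $KMe^{-\gamma L^\gamma}$, because $C-\beta_{i+1}\le\min(C,C^2)$ and $\Eb[C^{1+\gamma}]\le M\Eb[W_1^{1+\gamma}]$. So $\sum_{i<m}|I_i|\le KML^{\gamma-1}$.

Since $\gamma\le1/10$, we have $ML^{\gamma-1}=o(\Theta)$. Replacing $Y_i$ by $\min(Y_i,L)$ changes $G_i$ by at most $KL^{-2}\sup_{y\ge L}e^{-y}(y-L)^2=o(\Theta)$. Therefore
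\[
\int\sin\frac{j\pi x}2\,\nu_m(dx)\longrightarrow\mathfrak a_je^{-j^2\omega t}.
\]

\textbf{Step 2: no mass at $0$.} The functions $\sin(j\pi x/2)/\sin(\pi x/2)$, $j$ odd, span the polynomials in $\cos\pi x$. So $\sin(\pi x/2)\nu_m(dx)$ converges weakly to $\sin(\pi x/2)\rho_t(x)dx$, and $\rho_t\ge0$ on $[0,1]$. It remains to show that $\limsup\nu_m(1)\le\int_0^1\rho_t$. Apply the second bound of \eqref{apriori} between the times $m-i$ and $m$, with $i=\lceil\eta L^2\rceil$ and $\eta$ small:
\[
\nu_m(1)\le\int\min\big(1,Kx/\sqrt\eta\big)\,\nu_{m-i}(dx)+\frac{KM}{\sqrt\eta L\Theta}.
\]
The upper limit of the right side is at most $\int_0^1\rho_{t-\eta}$. Now let $\eta\to0$.

Finally, $\rho$ is symmetric about $x=1$. It is thus a non-negative solution of a heat equation on $(0,2)$, and it is not identically zero at any time. Positivity follows from the strong maximum principle.
\end{proof}

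The next proof adapts the random walk argument of R.~Durrett and T.~Liggett \cite{DL} for fixed points of the smoothing transform.

\begin{lemm}\label{l:front}
Let $m/L^2\to t\in(0,\infty)$, and put
\[
\eps:=\rho_t(1)\Theta/L,\qquad A_i(v):=e^v\,\Eb\big[1-\exp(-e^{-v}\beta_i/\eps)\big].
\]
There is $K$ such that, for every small $\eta>0$ and all large $n$,
\begin{equation}\label{layer}
|A_m(v)-v|\le K(1+\eta v),\qquad0\le v\le\eta L.
\end{equation}
Moreover, $\beta_m/\eps\to D_\infty$ in probability.
\end{lemm}

\begin{proof}
Constants may depend on $t$ and $(\mathfrak a_j)$, but not on $\eta$. Note that $\log(1/\eps)\sim L$. Let $m/2\le i\le m$. By Lemma \ref{l:heat} and \eqref{apriori}, $\|\beta_i\|\le KM_{\lfloor m/4\rfloor}/L\le K\eps$. Also $0\le A_i(v)\le\min(e^v,KL)$.

Let $F(z):=1-\exp(-e^{-v}z/\eps)$. In the step from $i$ to $i+1$,
\[
0\le\sum_xF(c_x)-F(C)\le\sum_xF(c_x)F(C-c_x),\qquad0\le F(C)-F(\beta_{i+1})\le C\beta_{i+1}F'(\beta_{i+1})\le C.
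\]
Use $F(z)\le(e^{-v}z/\eps)^\theta$ for $\theta=1-\gamma$ and $\theta=2\gamma$, then \eqref{inter}. For $0\le v\le L/2$, we get
\begin{equation}\label{harm}
\big|A_{i+1}(v)-\Eb[A_i(v+S_1)]\big|\le Ke^{-\gamma v}+e^vM\le Ke^{-\gamma v}.
\end{equation}
If $i/L^2\to t'$ and $v/L\to x\in[0,1)$, Lemma \ref{l:heat} gives $A_i(v)/L\to\int_{1-x}^1\rho_{t'}/\rho_t(1)$. Put $m':=\lfloor\eta^2L^2\rfloor$. As $\rho$ is smooth, for large $n$,
\begin{equation}\label{macro}
|A_i(v)-v|\le K\eta^2L\qquad\text{for }m-m'\le i\le m,\quad0\le v\le2\eta L.
\end{equation}

Fix $v\in[0,\eta L]$. Let $\varsigma$ be the minimum of $m'$ and the exit time of $v+S$ from $[0,\eta L]$, and put $U:=v+S_\varsigma$. Then $\Eb[U]=v$. By \eqref{harm} and Fact \ref{fact:rw},
\[
A_m(v)-v=\Eb[A_{m-\varsigma}(U)-U]+O(1).
\]
Since $\Eb[(y+S_1)^-]\le Ke^{-\gamma y}$, Fact \ref{fact:rw} gives $\Eb[U^-]\le K$. So $\{U<0\}$ contributes $O(1)$. The event $\{U>2\eta L\}$ requires a jump larger than $\eta L$ and contributes $o(1)$. Lastly,
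\[
\Pb(U\ge0)\le\frac{\Eb[U^+]}{\eta L}+\Pb\Big(\min_{i\le m'}S_i\ge-v\Big)\le\frac{K(1+v)}{\eta L}.
\]
Together with \eqref{macro}, this proves \eqref{layer}.

Now fix an integer $i$ and $\lambda\in\{1,2\}$. The finitely many values $\beta(x)$, $|x|=i$, tend to $0$ in probability. So $\beta_m=(1+o(1))\sum_{|x|=i}e^{-V(x)}\beta(x)$ in probability, and
\[
\Eb\big[e^{-\lambda\beta_m/\eps}\big|\mathcal F_i\big]=\prod_{|x|=i}\Big(1-\lambda e^{-V(x)}A_{m-i}(V(x)-\log\lambda)\Big)+o(1).
\]
Apply \eqref{layer} to $m-i$. If $W_i$ is small enough, the product equals $\exp(-\lambda D_i+O(W_i))$ for large $n$. Expanding the square and using Fact \ref{fact:mart}, we obtain $\lim_i\limsup_n\Eb[(e^{-\beta_m/\eps}-e^{-D_i^+})^2]=0$.
\end{proof}

Let $\phi(\lambda):=\Eb[1-e^{-\lambda D_\infty}]$. Constants tending to $0$ form an admissible sequence. Letting $n\to\infty$ and then $\eta\to0$ in \eqref{layer}, we therefore get
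\begin{equation}\label{phi}
\phi(\lambda)=\lambda\log(1/\lambda)+O(\lambda),\qquad\lambda\to0.
\end{equation}

\subsection{The recursion on the time scale $L^3$}\label{s:L3}

A sequence is \emph{relaxed} if it is of the form $\beta_m$, with $\beta_0$ admissible and $m/L_0^2\to\infty$. It remains relaxed after any number of further steps.

\begin{lemm}\label{l:relax}
Let $\beta$ be relaxed, let $M,L,\Theta$ refer to $\beta$, and put $\eps:=\pi M/(2L)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Theta/M\to\pi/4$ and $\Eb[\beta^2]=o(M)$. If $i/L^2\to t\in[0,\infty)$, then $i$ further steps multiply the mean by $e^{-\omega t}+o(1)$.
\item $\beta/\eps\to D_\infty$ in probability.
\item If the real sequence $z>0$ is bounded away from $0$ and $z\eps\to0$, then
\[
\Eb[1-e^{-z\beta}]\sim zM\sin\Big(\frac\pi{2L}\log\frac1{z\eps}\Big).
\]
If $z\ge1$, the same holds for $\Eb[1-(1-\beta)^z]$.
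\end{enumerate}
Moreover, for every admissible $\beta_0$ and every sequence $m\ge0$,
\begin{equation}\label{cube}
L_m^3\sim L_0^3+3\omega m.
\end{equation}
\end{lemm}

\begin{proof}
In Lemma \ref{l:heat}, $M_m$ is of order $\Theta_0$. So $L_m\sim L_0$, and $\Theta_m/M_m$ has a positive limit. Arguing by contradiction, we find $L_*$ with the following property: if $\beta_0$ is spread and $L_0\ge L_*$, then $\beta_m$ is spread and $L_m\le1.1L_0$ for all $m\in[L_0^2,3L_0^2]$. Restart the flow at time $\lceil L_0^2\rceil$ and iterate. The successive time intervals overlap, so
\begin{equation}\label{persist}
\beta_0\text{ spread and }L_0\ge L_*\quad\Longrightarrow\quad\beta_m\text{ spread for all }m\ge L_0^2.
\end{equation}

Let $\beta=\beta_m$ be relaxed and fix $T\ge1$. Let $m'$ be the largest integer with $m'+TL_{m'}^2\le m$. For large $n$ we have $m'\ge L_0^2$, so $\beta_{m'}$ is admissible. Then $L_{m'+1}\sim L_{m'}$, and hence $(m-m')/L_{m'}^2\to T$. Apply Lemmas \ref{l:heat} and \ref{l:front} from time $m'$, and let $T\to\infty$ using \eqref{gap}. The law of $\hat Y$ under $(\beta/M)\cdot\Pb$ converges to $\frac\pi2\sin(\pi x/2)dx$, and the scale in Lemma \ref{l:front} is $\eps(1+O(e^{-8\omega T})+o(1))$. This gives (i) and (ii).

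For (iii), put $v=\log(1/(z\eps))\to\infty$. If $v/L\to x>0$, the limit law of $\hat Y$ gives $\Eb[1-e^{-z\beta}]/(zM)\to\sin(\pi x/2)$. If $v/L\to0$, then \eqref{layer} gives $\Eb[1-e^{-z\beta}]\sim z\eps v$. These are the claimed equivalents. For $z\ge1$ we have $0\le e^{-z\beta}-(1-\beta)^z\le z\beta^2e^{-z\beta}\le\min(\beta,z\beta^2)$. The first bound in the minimum shows that the difference is negligible when $z\to\infty$, and the second when $z$ is bounded.

By (i), once $i/L_0^2\to\infty$, the quantity $L_i^3$ increases by $(3\omega+o(1))L_i^2$ in the next $\lceil L_i^2\rceil$ steps. Sum these increments from a time $i_0$ such that $i_0/L_0^2\to\infty$ so slowly that $i_0=o(L_0^3)$ and $L_{i_0}\sim L_0$. This gives \eqref{cube}.
\end{proof}

We come to the comparison principle. It is in the spirit of the sliding method for travelling waves: two solutions which are ordered near the front become ordered behind it, because the recursion contracts there.

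\begin{lemm}\label{l:comp}
Let $\beta_0,\beta_0'$ be relaxed, with $M_0'/M_0\to s\in(0,1)$. There is $c>0$ such that, for large $n$,
\[
M'_m\le M_m+e^{-cL_0^2}\qquad\text{for all }m\ge L_0^2.
\]
\end{lemm}

\begin{proof}
For integers $p\ge0$, let $\varphi_m(p):=\Eb[(1-\beta_m)^p]$, define $\varphi'_m$ likewise, and put $d_m(p):=(\varphi_m(p)-\varphi'_m(p))^+$. The branching property gives $\varphi_{m+1}(p)=\E[\prod_{|x|=1}\varphi_m(N^{(p)}_x)]$. Hence
\begin{equation}\label{lin}
d_{m+1}(p)\le\E\Big[\sum_{|x|=1}d_m(N^{(p)}_x)\prod_{|y|=1,\,y\ne x}\varphi_m(N^{(p)}_y)\Big].
\end{equation}
Let $\eps:=\pi M_0/(2L_0)$ and $m_1:=\lceil L_0^2\rceil$. Consider any sequence $(m,p)$ with $m\le m_1$ and $p\ge1$. By Lemma \ref{l:relax}(i), $M_m$ is of order $M_0$ and $M'_m/M_m\to s$.

If $p\eps\to\infty$, then $\eps N^{(p)}_y\to\infty$ for each child $y$ of $e$. By Lemma \ref{l:relax}(ii), $\varphi_m(N^{(p)}_y)$ tends to the extinction probability $\mathfrak q$ of $\T$. By dominated convergence,
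\[
\E\Big[\sum_x\prod_{y\ne x}\varphi_m(N^{(p)}_y)\Big]\longrightarrow\Eb[N\mathfrak q^{N-1}]<1.
\]
So there are $B<\infty$ and $c>0$ such that, for large $n$, this expectation is at most $e^{-c}$ for all $m\le m_1$ and $p\ge B/\eps$.

If $p\eps\le B$, parts (ii) and (iii) of Lemma \ref{l:relax} show that every limit point of $(1-\varphi'_m(p))/(1-\varphi_m(p))$ is either $s$ or $\phi(s\lambda)/\phi(\lambda)$ for some $\lambda\in(0,\infty)$. These numbers are less than $1$. So, for large $n$, $d_m(p)=0$ for all $m\le m_1$ and $p\le B/\eps$.

Now \eqref{lin} gives $\sup_pd_{m_1}(p)\le e^{-cm_1}$. Since $\E[\sum_{|x|=1}N^{(p)}_x]=p$, it also shows that $\sup_{p\ge1}d_m(p)/p$ is non-increasing in $m$. We conclude by taking $p=1$.
\end{proof}

\begin{prop}\label{p:reg}
Let $\beta_0,\beta'_0$ be admissible, with $\Theta'_0/\Theta_0\to s\in(0,\infty)$. If $m/L_0^2\to\infty$ and $(L_0/L_m)^2\to\alpha\in(0,1]$, then $\beta_m$ and $\beta'_m$ are relaxed and
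\[
M'_m/M_m\longrightarrow s^\alpha.
\]
\end{prop}

\begin{proof}
Admissibility gives $L'_0\sim L_0$, so both sequences are relaxed. By Lemma \ref{l:heat} and \eqref{gap}, we can choose $m_1=o(m)$ with $m_1/L_0^2\to\infty$ so slowly that $M'_{m_1}/M_{m_1}\to s$ and $L_{m_1}\sim L_0$.

Take $t\in\mathbb R$ with $e^{-\omega t}>s$, and let $i:=\lfloor tL_0^2\rfloor$. By Lemma \ref{l:relax}(i), $M'_{m_1}/M_{m_1+i}\to se^{\omega t}<1$. Lemma \ref{l:comp} gives $M'_m\le M_{m+i}+e^{-cL_0^2}$. The last term is $o(M_m)$ because $L_m=O(L_0)$. Since $i/L_m^2\to\alpha t$, Lemma \ref{l:relax}(i) yields $\limsup M'_m/M_m\le e^{-\alpha\omega t}$. Thus $\limsup M'_m/M_m\le s^\alpha$. Exchanging the two flows gives the lower bound.
\end{proof}

These results apply to the flows of \eqref{gf}.

\begin{lemm}\label{l:bern}
\begin{enumerate}[label=(\roman*)]
\item Let $q\to0$, $\ell:=\log(1/q)$ and $m_0:=\lfloor\sqrt\ell\rfloor$, and fix $s>0$. Then $\beta:=\beta^q_{m_0}$ and $\beta':=\beta^{sq}_{m_0}$ are admissible, $L\sim\ell$ and $\Theta'/\Theta\to s$. They give the same coefficients $\mathfrak a_j$.
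\item If $m\to\infty$, then $\beta^1_m$ is relaxed and $\log(1/\Eb[\beta^1_m])\sim(3\omega m)^{1/3}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $Z$ be the size of generation $m_0$ of $\T$, and $Z_q$ its number of marked vertices. Then
\[
\Eb[Z_q\un_{\{Z_q\ge2\}}]\le q^{1+\delta}\Eb[Z^{1+\delta}]\le q^{1+\delta}\Eb[N^{1+\delta}]^{m_0}=O(q^{1+\delta/2}).
\]
When $Z_q\le1$, \eqref{single} is an equality. Put $\theta_x:=(\sum_{i\le m_0}e^{V(x_i)})^{-1}$. Uniformly over $|f|\le1$ with $f(0)=0$, we obtain
\begin{equation}\label{onemark}
\Eb[f(\beta^{sq}_{m_0})]=sq\,\Eb\Big[\sum_{|x|=m_0}f(\theta_x)\Big]+O(q^{1+\delta/2}).
\end{equation}
Let $H:=\sum_{i=0}^{m_0}e^{-S_i}$. By time reversal, $\Eb[\sum_x\theta_x]=\Eb[1/H]$, and this is at least $e^{-\Eb[\log H]}\ge e^{-Km_0}$. So the error in \eqref{onemark} is $o(M/L)$, and we have $L\sim\ell$ and $L'=L+O(1)$.

Next, $\log(1/\theta_x)\ge V(x)^+$. Both $S_{m_0}^+$ and $1/H$ are increasing functions of the increments of $S$. By Harris' inequality,
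\[
\Eb\Big[\sum_x\theta_x\log\frac1{\theta_x}\Big]\ge\Eb[S^+_{m_0}/H]\ge c\sqrt{m_0}\;\Eb[1/H].
\]
With \eqref{theta} this gives $\Theta\ge cML^{-3/4}$, and likewise for $\beta'$. Finally, \eqref{onemark} and $L'=L+O(1)$ give $\Eb[\beta'\sin(j\pi\hat Y'/2)]=s\Eb[\beta\sin(j\pi\hat Y/2)]+O(M/L)$.

(ii) Let $M_m,L_m$ refer to $\beta^1_m$. By \eqref{apriori}, $L_m\to\infty$. Compare with $q=\exp(-m^{1/3})$: monotonicity in $q$, part (i) and \eqref{cube} give $L_m^3=O(m)$. When $\beta^1_m$ is not spread, \eqref{apriori} and \eqref{theta} give $M_{m+\lceil L_m^2\rceil}\le KM_mL_m^{-4/5}$. If this happened for all large $m$, then $L_m^3/m$ would be unbounded. So $\beta^1_m$ is spread infinitely often, hence for all large $m$ by \eqref{persist}. Restart the flow at a time tending to infinity slowly enough, and use \eqref{cube}.
\end{proof}

\subsection{From marked vertices to samples}\label{s:marks}

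Fix $d\ge1$. Let $q\to0$, and let $j_0<\dots<j_d=k$ be generations such that
\begin{equation}\label{levels}
\frac{k-j_i}{h(1/q)}\longrightarrow x_i,\qquad\infty>x_0>\dots>x_d=0.
\end{equation}
For $1\le i\le d$, put
\[
\alpha_i:=\Big(\frac{1+x_i}{1+x_{i-1}}\Big)^{2/3},\qquad\alpha:=\alpha_1\cdots\alpha_d.
\]

An \emph{item} of level $d$ is a visited marked vertex. An item of level $i<d$ is an excursion at a vertex of generation $j_i$ which visits a marked vertex. Its children are the items of level $i+1$ that it contains. The \emph{type} of an item of level $d$ is the one-point tree. The type of any other item is the rooted tree obtained by attaching the types of its children to a new root. The set of types is countable.

The Sibuya law of parameter $\alpha_i$ gives mass $w_{\alpha_i}(j)/j!$ to each $j\ge1$, and has generating function $1-(1-z)^{\alpha_i}$. Let $Q_i$ be the law of the tree with root at level $i$ in which, for $i<l\le d$, the vertices of level $l-1$ have independent Sibuya$(\alpha_l)$ numbers of children. Such trees arise as reduced trees in \cite{LS}.

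A \emph{test function} is a function $G$ of the type, with values in $(0,1]$ and bounded away from $0$. Put $\widehat G(\mathfrak t):=1-\prod_{\mathfrak t'}(1-G(\mathfrak t'))$, where the product is over the subtrees rooted at the children of the root of $\mathfrak t$. Then $Q_i(\widehat G)=Q_{i+1}(G)^{\alpha_{i+1}}$.

For $i<d$, consider one excursion at a vertex of generation $j_i$. Let $\beta^{(i)}[F]$ be the expectation of $F(\text{its type})\un_{\{\text{it is an item}\}}$, given the environment and the labels. Thus $\beta^{(i)}:=\beta^{(i)}[1]=\beta^q_{k-j_i}$. By Lemma \ref{l:bern} and \eqref{cube}, $\beta^{(i)}$ is relaxed and $L^{(i)}\sim(1+x_i)^{1/3}\log(1/q)$.

We will use the following remark. If $\beta$ is relaxed, $0\le\beta'\le\beta$ and $\liminf M'/M>0$, then $L'=L+O(1)$ and $\beta'(Y'-Y)\le\beta$. Hence
\begin{equation}\label{lip}
\Theta'=\Eb\big[\beta'\sin(\pi\hat Y/2)\big]+O(M/L).
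\end{equation}

\begin{lemm}\label{l:types}
For $i<d$ and every test function $G$, the sequence $\beta':=\beta^{(i)}[G]$ is admissible and $\Theta'/\Theta^{(i)}\to Q_i(G)$.
\end{lemm}

\begin{proof}
Define a probability on types by $\widetilde Q_i(F):=\Eb[\beta^{(i)}[F]\sin(\pi\hat Y^{(i)}/2)]/\Theta^{(i)}$. By \eqref{lip} and Lemma \ref{l:relax}(i), it suffices to show that $\widetilde Q_i\to Q_i$ in total variation. We use backward induction on $i$. Let $G$ be a test function at level $i+1$.

If $i+1<d$, then $\beta'':=\beta^{(i)}[\widehat G]$ is obtained by running the flow from $\beta^{(i+1)}[G]$ for $j_{i+1}-j_i$ steps. If $i+1=d$, then $G$ is a constant and we put $\beta'':=\beta^{Gq}_{k-j_i}$. In that case $\beta^{(i)}[\widehat G]$ is the conditional expectation of $\beta''$ given the environment and the set of $q$-marked vertices.

In both cases Proposition \ref{p:reg} applies, by the induction hypothesis or by Lemma \ref{l:bern}. It shows that $\beta''$ is relaxed and that $M''/M^{(i)}\to Q_{i+1}(G)^{\alpha_{i+1}}$. By \eqref{lip} and Lemma \ref{l:relax}(i),
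\[
\widetilde Q_i(\widehat G)=\Theta''/\Theta^{(i)}+o(1)=M''/M^{(i)}+o(1)\longrightarrow Q_i(\widehat G).
\]
When $1-G$ has finite support, $1-\widetilde Q_i(\widehat G)$ is a power series in the values of $1-G$, whose coefficients are the masses $\widetilde Q_i(\{\mathfrak t\})$. So these masses converge, and Scheff\'e's lemma ends the proof.
\end{proof}

Now let $\mathcal I$ be a deterministic finite set of vertices of generation $j_0$. Each $u\in\mathcal I$ carries a deterministic integer $N_u\ge1$ and a colour $o$ from a fixed finite set. The environments above these vertices are i.i.d. Their common law is either $\Pb$, or $\Pb$ conditioned on the tree reaching generation $k$. We perform $N_u$ independent excursions at each $u$, and sample from the $R$ vertices visited in generation $k$. Vertices and items inherit the colour of their ancestor in $\mathcal I$. We keep the notation $\Pq$ for the law given the environments, averaged over the labels. Consider the following condition.

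\medskip\noindent\textbf{(H)} There are tight variables $Z_o\ge0$, depending only on the environments, with the following property. Let $\beta'$ be relaxed, equal to $0$ when the tree does not reach generation $k$, and such that $M'/M^{(0)}\to s\in(0,\infty)$. Let $\beta'(u)$ be its copy above $u$. Then, for each colour $o$,
\begin{equation}\label{H}
\prod_{u\text{ of colour }o}(1-\beta'(u))^{N_u}-e^{-sZ_o}\longrightarrow0\quad\text{in probability}.
\end{equation}

\begin{prop}\label{p:sample}
Assume \eqref{levels} and \textup{(H)}. Put $Z:=\sum_oZ_o$ and $t_i:=\frac23\log(1+x_i)$, and fix $\eta>0$. On $\{Z\ge\eta\}$, the sequence $qR$ is tight in $(0,\infty)$, and the total variation distance between the following two laws tends to $0$ in probability:
\begin{itemize}
\item the quenched law of $(\Pi_{j_i})_{0<i<d}$ and of the colours of the sample;
\item the law of $(\BS_{t_i})_{0<i<d}$ and of the colouring in which the blocks of $\BS_{t_0}$ receive independent colours with law $(Z_o/Z)_o$.
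\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: the forest of items.} Fix $s>0$ and use $sq$-marks, for which \eqref{levels} still holds. Take a test function $G_o$ for each colour. We claim that, in probability,
\begin{equation}\label{forest}
\Eq\Big[\prod_{\text{items of level }1}\big(1-G_{\text{colour}}(\text{type})\big)\Big]-\exp\Big(-s^\alpha\sum_oZ_o\,Q_1(G_o)^{\alpha_1}\Big)\longrightarrow0.
\end{equation}
Indeed, the first term is the average over the labels of $\prod_u(1-\beta'(u))^{N_u}$. Here, for $u$ of colour $o$, $\beta'$ is the flow from $\beta^{(1)}[G_o]$ after $j_1-j_0$ steps if $d\ge2$, and $\beta'=\beta^{sG_oq}_{k-j_0}$ if $d=1$. By Lemmas \ref{l:bern} and \ref{l:types} and Proposition \ref{p:reg}, $\beta'$ is relaxed and $\Eb[\beta']/\Eb[\beta^q_{k-j_0}]\to s^\alpha Q_1(G_o)^{\alpha_1}$. So \eqref{forest} follows from (H). In the same way $\Eq[(1-sq)^R]-e^{-s^\alpha Z}\to0$, which gives the tightness of $qR$.

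Define a \emph{model forest} as follows. For each $o$, independently, take a Poisson number, of mean $s^\alpha Z_o$, of independent trees of law $Q_0$ and colour $o$. The exponential in \eqref{forest} is the generating functional of this forest with its roots removed. Apply \eqref{forest} to the countable family of $G_o$ such that $1-G_o$ is rational and finitely supported. As in Lemma \ref{l:types}, and by tightness of $Z$, the coloured types of the items of level $1$ have a quenched law at total variation distance $o(1)$, in probability, from that of the model forest without its roots.

\textbf{Step 2: distinct items sit at distinct vertices.} Let $0<i<d$. Let $\mathsf n$ be the number of items of level $i$, and $\mathsf n'\le\mathsf n$ the number of vertices of generation $j_i$ which carry one. Then $\E[2^{-\mathsf n}]$ and $\E[2^{-\mathsf n'}]$ are both of the form $\Eb[\prod_u(1-\beta'(u))^{N_u}]$. For the first, $\beta'$ is the flow from $\beta^{(i)}/2$. For the second, it is the flow from $\chi\beta^{(i)}$, where $\chi$ is an independent Bernoulli variable of parameter $1/2$. By \eqref{lip}, both initial conditions have $\Theta\sim\Theta^{(i)}/2$. Proposition \ref{p:reg} and (H) give $\E[2^{-\mathsf n'}-2^{-\mathsf n}]\to0$. As $\mathsf n$ is tight by Step 1, $\P(\mathsf n\ne\mathsf n')\to0$.

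So, with probability tending to $1$, the forest of Step 1 is the genealogical forest in $\T$ of the visited marked vertices, observed in generations $j_1,\dots,j_d$.

\textbf{Step 3: integration over the density of marks.} We represent a uniform sample as a mixture of Bernoulli samples, an idea found in \cite{Lam,Joh}. For $R\ge r$,
\[
r\int_0^1\frac{y^r(1-y)^{R-r}}{r!}\,\frac{dy}y=\frac{(R-r)!}{R!}.
\]
Hence, for an ordered sample without replacement and any set $\mathcal A$ of $r$-tuples,
\begin{equation}\label{mix}
\Pq(R\ge r,\ \text{sample}\in\mathcal A)=r\int_0^{1/q}P_s(\mathcal A)\,\frac{ds}s.
\end{equation}
Here $P_s(\mathcal A)$ is the quenched probability that exactly $r$ visited vertices are $sq$-marked and that, listed in uniform order, they form an element of $\mathcal A$.

When the model forest has $r$ leaves, number them uniformly. This defines nested partitions $\cP_0,\dots,\cP_d$ of $\{1,\dots,r\}$, where $\cP_d$ consists of singletons. For $B\in\cP_{i-1}$, let $n_B$ be the number of blocks of $\cP_i$ contained in $B$. A given sequence of partitions corresponds to $|\cP_0|!\prod_i\prod_Bn_B!$ planar forests with numbered leaves. Its probability is therefore
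\[
\frac1{r!}\,e^{-s^\alpha Z}(s^\alpha Z)^{|\cP_0|}\prod_{i=1}^d\prod_{B\in\cP_{i-1}}w_{\alpha_i}(n_B).
\]
Given the partitions, the roots have independent colours of law $(Z_o/Z)_o$. The integral of the last display against $r\,ds/s$ over $(0,\infty)$ is
\[
\frac{(|\cP_0|-1)!}{\alpha\,(r-1)!}\prod_{i=1}^d\prod_{B\in\cP_{i-1}}w_{\alpha_i}(n_B).
\]
By \eqref{BS}, this is the probability that $\BS_{t_i}=\cP_i$ for all $i$.

Restrict \eqref{mix} to $s\in[1/T,T]$, use Steps 1 and 2, and let $T\to\infty$. On $\{Z\ge\eta\}$, each of the finitely many outcomes for the partitions and colours has quenched probability at least its claimed value, up to an error tending to $0$ in probability. The claimed values sum to $1$, so these lower bounds are sharp. Finally $R\to\infty$, so sampling with or without replacement makes no difference.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s:th1}

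We may assume that $k/(\log p)^2$ converges in $(0,\infty]$. Consider any $q$ with $\log(1/q)$ of order $\log p$. By Lemmas \ref{l:front}, \ref{l:relax} and \ref{l:bern}, along a subsequence there is a deterministic $\eps$ such that
\[
\beta^q_{k-m}/\eps\to D_\infty\ \text{ in probability},\qquad h(1/\eps)\sim h(1/q)+k.
\]
The function $f(q):=\Eb[1-(1-\beta^q_{k-m})^p]$ is continuous and non-decreasing, by \eqref{gf}. Let $\eta>0$ be small. If $h(1/q)=(1-b+\eta)h(p)$, then $p\eps\to0$ and $f(q)\to0$. If $h(1/q)=(1-b-\eta)h(p)$, then $p\eps\to\infty$ and $f(q)\to\Pb(D_\infty>0)$. So we can choose $q$ with $f(q)=\phi(1)$. For this choice,
\[
h(1/q)\sim(1-b)h(p)\qquad\text{and}\qquad p\eps\to1.
\]
Take $j_0=m$, and condition on $\mathcal F_m$ and on $N_u:=N^{(p)}_u$, $|u|=m$. By the law of large numbers, $N_u\eps\to e^{-V(u)}$. Give each vertex of generation $m$ its own colour.

Suppose that $b>0$. Write the $a_i$ as $a_1<\dots<a_{d-1}$, put $a_0=0$, and let $j_i=\lfloor a_ih(p)\rfloor$ for $0<i<d$. Then \eqref{levels} holds with $1+x_i=(1-a_i)/(1-b)$ for $i<d$, so that $t_i=t(a_i)$. By Lemma \ref{l:relax}(ii), (H) holds with $Z_u=e^{-V(u)}D^{(u)}_\infty$. Their sum is $D_\infty$, which is positive under $\Pb^*$. Proposition \ref{p:sample} gives the theorem.

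Suppose now that $b=0$. For every $s>0$, we have $\beta^{sq}_{k-m}/\eps\to sD_\infty$ in probability. When $k/(\log p)^2$ is bounded, this follows from Lemmas \ref{l:front} and \ref{l:bern}. Otherwise it follows from Proposition \ref{p:reg} with $\alpha=1$. So \eqref{forest} holds with $d=1$, $\alpha_1=1$ and the same $Z_u$. Step 2 of the proof of Proposition \ref{p:sample} is void, and Step 3 applies unchanged with $t_0=0$. \qed

\subsection{Proof of Theorem \ref{th2}}\label{s:th2}

Here $j_0$ will be close to $k$, and we have no control on the numbers $N_u$. The next lemma shows that none is needed.

\begin{lemm}\label{l:weights}
In the setting of Section \ref{s:marks}, suppose that there is one colour and that the environments are conditioned to reach generation $k$. Suppose also that $\E[1-(1-q)^R]=\eta$ for a fixed $\eta\in(0,1)$. Then \textup{(H)} holds, with $Z$ tight in $(0,\infty)$.
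\end{lemm}

\begin{proof}
Write $\widehat\Eb$ for the expectation under the conditioned law. For one tree, this law converges to $\Pb^*$ in total variation. Let $\beta:=\beta^{(0)}$, let $\eps$ be as in Lemma \ref{l:relax}, and put $g(z):=\widehat\Eb[1-(1-\beta)^z]$. Since $\prod_u(1-g(N_u))=1-\eta$,
\[
\max_ug(N_u)\le\eta\le\sum_ug(N_u)\le\log\frac1{1-\eta}.
\]
By Lemma \ref{l:relax}(ii), $\max_uN_u\eps$ is bounded, and so is the number of $u$ with $N_u\eps>\theta$, for each fixed $\theta>0$.

Let $\beta'$ and $s$ be as in (H). Let $\theta=\theta_n\to0$. Call $u$ heavy if $N_u\eps>\theta$, and light otherwise. If $\theta\to0$ slowly enough, Lemma \ref{l:relax}(ii) gives
\[
\sum_{u\text{ heavy}}N_u\big(\beta'(u)-s\eps D^{(u)}_\infty\big)\longrightarrow0\quad\text{in probability}.
\]
For each $\lambda>0$, Lemma \ref{l:relax}(iii) gives $\widehat\Eb[1-e^{-\lambda N_u\beta'}]\sim\lambda sg(N_u)\to0$, uniformly over light $u$. By independence and Laplace transforms, $\sum_{u\text{ light}}(N_u\beta'(u)-sg(N_u))\to0$ in probability. So $\sum_uN_u\beta'(u)-sZ\to0$, where
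\[
Z:=\sum_{u\text{ heavy}}N_u\eps D^{(u)}_\infty+\sum_{u\text{ light}}g(N_u).
\]
The case $\beta'=\beta$ shows that all sufficiently slow thresholds give the same $Z$, up to $o(1)$ in probability. So $Z$ can be chosen once for all $\beta'$. Next, $|\mathcal I|\,\Eb[\beta]\le\sum_ug(N_u)$ is bounded and $\Eb[(\beta')^2]=o(\Eb[\beta])$. Hence $\max_u\beta'(u)\to0$ in probability, and \eqref{H} follows.

By Lemma \ref{l:relax} and \eqref{phi}, for each $\lambda\in(0,1)$ and large $n$, we have $\widehat\Eb[1-e^{-\lambda N_u\beta}]\le K\sqrt\lambda\,g(N_u)$ for all $u$, with $K$ independent of $\lambda$. Summing over $u$ shows that $\sum_uN_u\beta(u)$ is tight, and so is $Z$. For the lower bound, pass to a subsequence along which $\max_uN_u\eps$ converges. If the limit is positive, then $Z\ge cD^{(u)}_\infty$ for a deterministic $u$, and $D_\infty>0$ under $\Pb^*$. If it is zero, we may take all vertices light, and then $Z\ge\eta$.
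\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\bar M_m$ and $\bar\eps_m$ be the mean and the scale of the relaxed sequence $\beta^1_m$, and put $L:=(3\omega k)^{1/3}$. We may assume that $z_n:=p\bar\eps_k\to z\in[0,\infty]$. The hypothesis on $p$ and Lemma \ref{l:bern}(ii) give $\log^+z_n=o(L)$. In Steps 1 and 2 we assume that $z>0$. Then, in $\Pb^*$-probability,
\begin{equation}\label{nonempty}
\Pq(R>0)=1-(1-\beta^1_k)^p\longrightarrow1-e^{-zD_\infty}>0.
\end{equation}

\textbf{Step 1: the order of $h(R)$.} Let $w:=1$ if $z<\infty$, and $w:=\log z_n$ if $z=\infty$. Put $\Delta:=wL^2/\omega=o(k)$. For $x>0$, define $q_x$ by $h(1/q_x)=x\Delta$. Let $\ell:=\log(1/q_x)$ and $m_1:=\lfloor\ell^{5/2}\rfloor$.

The sequence $\beta^{q_x}_{m_1}$ is relaxed, with mean $e^{-(1+o(1))\ell}$. Since $\bar M_{m+1}/\bar M_m\to1$, there are integers $m_-,m_+$ such that $\bar M_{m_\pm}/\Eb[\beta^{q_x}_{m_1}]\to2^{\mp1}$. By Lemma \ref{l:bern}(ii), $m_\pm\sim x\Delta$. Lemma \ref{l:comp} gives
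\[
\bar M_{k-m_1+m_+}-e^{-c\ell^2}\le\Eb[\beta^{q_x}_k]\le\bar M_{k-m_1+m_-}+e^{-c\ell^2}.
\]
The error terms are negligible because $\ell^2\ge cL^{4/3}$. By Lemma \ref{l:relax}(i), we get $\log(\Eb[\beta^{q_x}_k]/\bar M_k)=-(x+o(1))w$.

Lemma \ref{l:relax}(ii) and \eqref{gf} now give the limit of $\Eq[(1-q_x)^R]$. As $q_x/q_{x'}\to0$ for $x>x'$, we deduce that, in $\Pb^*$-probability,
\begin{equation}\label{size}
\Pq(R\le1/q_x)\longrightarrow
\begin{cases}\exp(-ze^{-x}D_\infty)&\text{if }z<\infty,\\ \un_{\{x>1\}}&\text{if }z=\infty,\ x\ne1.\end{cases}
\end{equation}
With \eqref{nonempty}, this shows that $h(R)/\Delta$ is tight in $(0,\infty)$ on $\{R>0\}$. The same holds under $\P$, because the probability that $\T$ is finite and reaches generation $k$ tends to $0$.

\textbf{Step 2: the genealogy.} Fix $x_1>\dots>x_{d-1}>0$ and $\eta\in(0,1/3)$. By Step 1 there is $B>1$ such that, for large $n$,
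\[
\E\big[(1-q_{1/B})^R\un_{\{R>0\}}\big]\le\eta^2,\qquad\E\big[1-(1-q_B)^R\big]\le\eta^2.
\]
Put $j_0:=k-\lfloor2Bx_1\Delta\rfloor$. Let $\mathcal I$ be the set of visited vertices of generation $j_0$ which have a descendant in generation $k$ of $\T$. Let $\mathcal H$ be the $\sigma$-field generated by $\mathcal F_{j_0}$, $(N^{(p)}_u)_{|u|=j_0}$ and $\mathcal I$. Given $\mathcal H$, we are in the setting of Section \ref{s:marks}, with conditioned environments.

Let $f(q):=\E[1-(1-q)^R|\mathcal H]$ and
\[
E_n:=\big\{f(1)\ge3\eta,\quad f(1)-f(q_{1/B})\le\eta,\quad f(q_B)\le\eta\big\}.
\]
Since $f(1)=\P(R>0|\mathcal H)$, Markov's inequality gives $\P(\{R>0\}\setminus E_n)\le5\eta$. On $E_n$, there is a unique $q\in[q_B,q_{1/B}]$ with $f(q)=\eta$, and it is $\mathcal H$-measurable.

Take $j_i:=k-\lfloor x_ih(1/q)\rfloor$ for $0<i<d$. The ratio $(k-j_0)/h(1/q)$ stays in a compact subset of $(x_1,\infty)$. So Lemma \ref{l:weights} and Proposition \ref{p:sample} apply along a subsequence of any sequence of configurations in $E_n$. Their conclusions therefore hold uniformly on $E_n$. Thus, on $E_n$, given the environment and $(N^{(p)}_u)_{|u|=j_0}$, we have $R>0$ with probability tending to $1$, $h(R)/h(1/q)\to1$, and $(\Pi_{j_i})_i$ converges in law to $(\BS_{\frac23\log(1+x_i)})_i$.

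The partitions are monotone in the generation, and $\BS$ has no fixed discontinuity. Applying the above to levels slightly below and above each $x_i$, we may thus replace $h(1/q)$ by $h(R)$ in $j_i$. Now average over $(N^{(p)}_u)$, let $\eta\to0$, and divide by \eqref{nonempty}. This proves the convergence when $z>0$. Since $q$ is $\mathcal H$-measurable, it also shows that the partitions are asymptotically independent of $h(R)/\Delta$.

\textbf{Step 3: the case $z=0$.} Given that one of the $p$ excursions reaches generation $k$, the quenched probability that several do is at most $p\beta^1_k$. Fix $z'>0$ and put $p':=\lfloor z'/\bar\eps_k\rfloor$. The quenched laws of $\cR^{(p)}_k$ and $\cR^{(p')}_k$, each conditioned to be non-empty, are then at total variation distance at most
\[
(p+p')\beta^1_k\longrightarrow z'D_\infty.
\]
Apply Steps 1 and 2 to $p'$ and let $z'\to0$. This gives the convergence of the partitions. By \eqref{nonempty} and \eqref{size}, it also shows that $\omega h(R)/L^2$ converges jointly to an independent variable with tail
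\[
\lim_{z'\to0}\frac{1-\exp(-z'e^{-x}D_\infty)}{1-\exp(-z'D_\infty)}=e^{-x}.
\]
This case includes $p=1$, and $L^2/\omega=(9/\omega)^{1/3}k^{2/3}$.
\end{proof}

\subsection{Proofs of \eqref{noatom} and Remark \ref{rem:det}}\label{s:last}

The absence of atoms in critical cascades is known, and we include a short proof. By \eqref{phi}, $\Eb[(1-e^{-\lambda D_\infty})^2]=2\phi(\lambda)-\phi(2\lambda)=O(\lambda)$. So $\Pb(D_\infty>y)\le K/y$, and
\[
\Pb\Big(\max_{|u|=m}e^{-V(u)}D^{(u)}_\infty>\eta\,\Big|\,\mathcal F_m\Big)\le KW_m/\eta\longrightarrow0.
\]
The maximum is non-increasing in $m$, which gives \eqref{noatom}.

For Remark \ref{rem:det}, we use that $\tau^p/(p\log p)\to4D_\infty/\sigma^2$ in $\P^*$-probability. This is a reformulation of Proposition 2.4 in \cite{HS16}. Fix $\eta>0$ and put $p_i:=\lfloor(1+\eta)^in/\log n\rfloor$ for $i\in\mathbb Z$. On the event $(1+\eta)^{i+1}\le\sigma^2/(4D_\infty)<(1+\eta)^{i+2}$, we have $\tau^{p_i}\le n\le\tau^{p_{i+3}}$ with probability tending to $1$.

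The excursions are exchangeable. So a uniform vertex of $\cR^{(p_{i+3})}_k$ belongs to $\cR^{(p_i)}_k$ with quenched probability at least $p_i/p_{i+3}$. The samples at times $n$ and $\tau^{p_{i+3}}$ can therefore be coupled to agree outside an event of quenched probability at most $3r\eta+o(1)$. Theorem \ref{th1} applies to $p_{i+3}$ for each fixed $i$. Since $h(p_{i+3})\sim h(n)$, monotonicity of the partitions allows us to use $h(n)$ in its statement. Letting $\eta\to0$ ends the proof. \qed

\begin{thebibliography}{99}
\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013).
\bibitem{AdR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{AC} P. Andreoletti and X. Chen. Range and critical generations of a random walk on Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
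\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013).
\bibitem{BLG} J. Bertoin and J.-F. Le Gall. The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} 117 (2000).
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004).
\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197 (1998).
\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller and S. Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007).
\bibitem{DL} R. Durrett and T. M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983).
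\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{HS07} Y. Hu and Z. Shi. Slow movement of random walk in random environment on a regular tree. \emph{Ann. Probab.} 35 (2007).
\bibitem{HS16} Y. Hu and Z. Shi. The slow regime of randomly biased walks on trees. \emph{Ann. Probab.} 44 (2016).
\bibitem{Joh} S. G. G. Johnston. The genealogy of Galton--Watson trees. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{K1} A. Kagan. Coalescence in small generations for the diffusive randomly biased walk on Galton--Watson trees. arXiv:2301.06509.
\bibitem{K3} A. Kagan. Genealogy in critical generations of a diffusive random walk in random environment on trees. arXiv:2410.08402.
\bibitem{Koz} M. V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21 (1976).
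\bibitem{LS} A. N. Lager{\aa}s and S. Sagitov. Reduced branching processes with very heavy tails. \emph{J. Appl. Probab.} 45 (2008).
\bibitem{Lam} A. Lambert. The genealogy of a sample from a binary branching process. arXiv:1710.02220.
\bibitem{LP} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992).
\bibitem{MS} P. Maillard and J. Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{Pit} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999).
\bibitem{dR} L. de Raph\'elis. Scaling limit of the subdiffusive random walk on a Galton--Watson tree in random environment. \emph{Ann. Probab.} 50 (2022).
\end{thebibliography}

\end{document}
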